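\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\hat{\mathbb Z}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Kbar}{\overline K}
\newcommand{\cyc}{{\operatorname{cyc}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\GZ}{\GL_2(\Zhat)}
\newcommand{\Gl}{\GL_2(\ZZ_\ell)}
\newcommand{\Sl}{\SL_2(\ZZ_\ell)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Surjective adelic Galois representations from unipotent matrices}
\author{Claude}
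\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$. Greicius determined when the adelic representation $\rho_E\colon\Gal(\Kbar/K)\to\GZ$ is surjective, and found the first curve for which it is. We give short proofs of both results. The criterion follows from one commutator and an induction on the level. The example follows from Tate's uniformization, Eisenstein's criterion and a bound on a discriminant, with no class field theory, classification of subgroups or point counting.
\end{abstract}

\section{Introduction}
Let $K$ be a number field with absolute Galois group $G_K$, and let $E/K$ be an elliptic curve. After a choice of bases, the Galois action on the $\ell$-power torsion and on the full torsion of $E$ is recorded by the $\ell$-adic and adelic representations
\[
\rho_{E,\ell^\infty}\colon G_K\to\Gl,\qquad \rho_E\colon G_K\to\GZ=\prod_\ell\Gl .
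\]
By work of Serre \cite{Se72}, the image of $\rho_E$ has finite index when $E$ has no complex multiplication, and is a proper subgroup when $K=\QQ$. Can it be the whole group over some other field? Greicius \cite{Gr} showed that it can, by proving a criterion for surjectivity and checking it for a curve over a cubic field. Our purpose is to reach the same theorems by a shorter route.

\subsection{Statement of results}
Write $\pi_\ell\colon\GZ\to\Gl$ for the projection, and $\sgn\colon\GZ\to\{\pm1\}$ for reduction modulo $2$ followed by the sign character of $\GL_2(\FF_2)\simeq\mathfrak S_3$. All three theorems below are due to Greicius. The first is the group theory behind the criterion.

\begin{theorem}\label{T:group}
A closed subgroup $H\subseteq\GZ$ equals $\GZ$ if and only if
\begin{itemize}
\item[(i)] $\pi_\ell(H)=\Gl$ for every prime $\ell$, and
\item[(ii)] $(\sgn,\det)(H)=\{\pm1\}\times\Zhat^*$.
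\end{itemize}
\end{theorem}

Applied to the image of Galois, it takes the following form.

\begin{theorem}\label{T:criterion}
Let $E$ be an elliptic curve over a number field $K$, given by a Weierstrass equation of discriminant $\Delta$. The representation $\rho_E$ is surjective if and only if
\begin{itemize}
\item[(i)] $\rho_{E,\ell^\infty}$ is surjective for every prime $\ell$,
\item[(ii)] $K\cap\QQ^\cyc=\QQ$, and
\item[(iii)] $\sqrt\Delta\notin K^\cyc$.
\end{itemize}
\end{theorem}

These conditions can be met.

\begin{theorem}\label{T:example}
Let $\alpha$ be the real root of $x^3+x+1$. The curve $y^2+2xy+\alpha y=x^3-x^2$ over $\QQ(\alpha)$ has surjective adelic representation.
\end{theorem}

Our proofs revolve around the matrix $u=\smat1101$. For Theorem~\ref{T:group} we lift $u\in\Gl$, with $\ell$ odd, to an element of $H$ that is trivial modulo $2$. Taking powers then removes its components at all primes below $\ell$. For Theorem~\ref{T:example} a Tate curve places $u$ in every $\ell$-adic image, so that only rational $\ell$-isogenies have to be excluded. Eisenstein's criterion does this for $\ell\le3$. For $\ell\geq5$ the discriminant of the isogenous curve would be divisible by $\Delta^\ell$, and it is too small for that.

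\subsection{Related results}
In \cite{Gr}, Theorem~\ref{T:group} is deduced from a description of the maximal closed subgroups of a product of profinite groups. That argument uses Goursat's lemma, the composition factors of $\GL_2(\ZZ/\ell^n\ZZ)$, and Lang and Trotter's computation of the commutator subgroup of $\Gl$. The variants in \cite{CFLT} and \cite{GL} invoke the same description. Zywina \cite[\S2]{Zy} obtains a criterion that also allows $K\cap\QQ^\cyc\ne\QQ$, using a Goursat argument for $\SL_2(\Zhat)$, lifting lemmas, and the abelianizations of the groups $\SL_2(\ZZ/m\ZZ)$. The proof below needs only the order of $\GL_2(\ZZ/m\ZZ)$ and the fact that elementary matrices generate $\SL_2$.

The original proof of Theorem~\ref{T:example} relies on the classification of subgroups of $\GL_2(\FF_\ell)$, Serre's description of inertia above $\ell$, ray class groups of $\QQ(\alpha)$, and a computed table of Frobenius traces. It then needs lifting lemmas and individual arguments at $2$, $3$ and $31$. This method is extended to other curves in \cite{CFLT}. We replace all of these steps with Lemma~\ref{L:two} and three textbook tools: the Tate curve, the N\'eron mapping property, and the product expansion of the discriminant.

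Several of the ideas are borrowed. Separating primes by comparing group orders, and combining a unipotent element from a Tate curve with irreducibility modulo $\ell$, both go back to Serre \cite[IV, \S3]{Se68}. For an $\ell$-adic statement like Lemma~\ref{L:two} for symplectic groups, see Brumer and Kramer \cite[Theorem 2.1.1]{BK}. Proposition~\ref{P:isogeny} is an explicit instance of Faltings's estimate for the change of height under isogeny \cite{Fa}. The growth of the discriminant under isogeny is familiar from Frey's deduction of torsion bounds from Szpiro's conjecture (see \cite{FO}) and from \cite{MO}. Finally, the passage from Theorem~\ref{T:group} to Theorem~\ref{T:criterion} and the verification that $\sqrt\Delta\notin K^\cyc$ were already short, and there we follow \cite{Gr} and \cite[\S2]{GL}.

\subsection{Notation and conventions}
Put $G(m)=\GL_2(\ZZ/m\ZZ)$ and $S(m)=\SL_2(\ZZ/m\ZZ)$. The image in $G(m)$ of a subgroup $H\subseteq\GZ$ is $H(m)$, and the commutator subgroup of a finite group $X$ is $X'$. The matrices
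\[
u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad u^t=\begin{pmatrix}1&0\\1&1\end{pmatrix}
\]
are conjugate in $\GL_2(\ZZ)$. By row reduction they generate $S(m)$ for every $m$, and hence they generate $\Sl$ topologically.

For a number field $K$, we write $\OK$ for its ring of integers and $K^\cyc$ for the field obtained by adjoining all roots of unity. A finite place $v$ is identified with its normalized valuation; the completion is $K_v$, with valuation ring $\mathcal O_v$.

\section{Some (elementary) group theory}

\subsection{Closed subgroups of $\GZ$}
We need two observations. In the first, $\varphi$ is Euler's function.

\begin{lemma}\label{L:ab}
For every $m$ we have $[G(m):G(m)']\le2\varphi(m)$.
\end{lemma}
\begin{proof}
The matrix $u$ is conjugate to $u^t$, and also to $u^{-1}$ by $\smat{-1}001$. So the image of $S(m)=\langle u,u^t\rangle$ in $G(m)/G(m)'$ has order at most $2$. Since $S(m)$ has index $\varphi(m)$ in $G(m)$, the bound follows.
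\end{proof}

\begin{lemma}\label{L:lift}
Let $H\subseteq\GZ$ be a closed subgroup satisfying (i) and (ii) of Theorem~\ref{T:group}, and let $\ell$ be an odd prime. There is a $c\in H$ with $\pi_\ell(c)=u$ and $c\equiv I\pmod2$.
\end{lemma}
\begin{proof}
Let $H^+=H\cap\ker(\sgn)$. By (i), the closed subgroup $\pi_\ell(H^+)$ has index at most $2$ in $\Gl$, so it contains all squares. As $\ell$ is odd, $u$ and $u^t$ are squares. Thus $\pi_\ell(H^+)\supseteq\Sl$. By (ii) we have $\det(H^+)=\Zhat^*$, and therefore $\pi_\ell(H^+)=\Gl$.

Choose $a,b\in H^+$ with $\pi_\ell(a)=\smat2001$ and $\pi_\ell(b)=u$, and put $c=aba^{-1}b^{-1}$. Then $\pi_\ell(c)=u^2u^{-1}=u$. Modulo $2$, both $a$ and $b$ lie in the abelian group $\mathfrak A_3$, so $c\equiv I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:group}]
The conditions are necessary, since $(\sgn,\det)$ sends $u$ to $(-1,1)$ and $\smat d001$ to $(1,d)$. Assume that they hold. As $H$ is closed, it is enough to prove that $H(m)=G(m)$ for all even $m$, which we do by induction. Powers of $2$ are covered by (i). Otherwise let $\ell$ be the largest prime factor of $m$, and write $m=n\ell^k$ with $\ell\nmid n$. Then $G(m)=G(n)\times G(\ell^k)$, and $H(n)=G(n)$ by induction.

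Take $c$ as in Lemma~\ref{L:lift}. Its order modulo $n$ is prime to $\ell$. Indeed, its order modulo $2^r$ is a power of $2$, because $c\equiv I\pmod 2$. For an odd prime $p<\ell$, the order $p^{4r-3}(p-1)^2(p+1)$ of $G(p^r)$ is prime to $\ell$, because $p+1<\ell$. Hence some power of $c$ reduces to $(I,u)\in H(m)$. By (i) we can conjugate this to $(I,u^t)$ inside $H(m)$, and so
\[
H(m)\supseteq\{I\}\times S(\ell^k).
\]
The group $H(m)'$ lies in $G(n)'\times S(\ell^k)$ and projects onto $G(n)'$. It follows that
\[
H(m)\supseteq G(n)'\times S(\ell^k)\supseteq G(m)'.
\]
By (ii), $H(m)/G(m)'$ maps onto $\{\pm1\}\times(\ZZ/m\ZZ)^*$, which has order $2\varphi(m)$. Lemma~\ref{L:ab} now forces $H(m)=G(m)$.
\end{proof}

\subsection{Closed subgroups of $\Gl$}
The next lemma is needed only for the example. It holds for every prime, including $2$ and $3$.

\begin{lemma}\label{L:two}
Let $H\subseteq\Gl$ be a closed subgroup that contains a conjugate of $u$ and stabilizes no line in $\FF_\ell^2$. Then $H\supseteq\Sl$.
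\end{lemma}
\begin{proof}
Let $h\in H$ be conjugate to $u$, and let $e\in\ZZ_\ell^2$ be a vector fixed by $h$ and nonzero modulo $\ell$. Choose $g\in H$ that moves the line spanned by $e$ modulo $\ell$. Then $(e,ge)$ is a basis of $\ZZ_\ell^2$. The elements $h$ and $ghg^{-1}$ fix $e$ and $ge$ respectively, have determinant $1$, and are nontrivial modulo $\ell$. In this basis they are therefore $\smat1a01$ and $\smat10b1$ with $a,b\in\ZZ_\ell^*$. The closed subgroups they generate contain $u$ and $u^t$.
\end{proof}

\section{Some arithmetic}

\subsection{The adelic criterion}
\begin{proof}[Proof of Theorem~\ref{T:criterion}]
Apply Theorem~\ref{T:group} to $H=\rho_E(G_K)$. The two conditions labelled (i) agree. The map $(\sgn,\det)$ is surjective on $H$ exactly when $\det(H)=\Zhat^*$ and $\sgn$ is nontrivial on $H\cap\ker(\det)$.

By the Weil pairing, $\det\circ\rho_E$ is the cyclotomic character. It is surjective exactly when $K\cap\QQ^\cyc=\QQ$, and its kernel is $\Gal(\Kbar/K^\cyc)$. If $e_1,e_2,e_3$ are the $x$-coordinates of the points of order $2$, then $\Delta=16\prod_{i<j}(e_i-e_j)^2$, so $G_K$ acts on $\sqrt\Delta$ through $\sgn\circ\rho_E$. This character is nontrivial on $\Gal(\Kbar/K^\cyc)$ exactly when $\sqrt\Delta\notin K^\cyc$.
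\end{proof}

\subsection{Elliptic curves with squarefree discriminant}
We turn to the example, for which we quote the following standard facts.
\begin{itemize}
\item[(A)] \emph{Tate curves} (\cite[V, \S\S3--5]{Si}, \cite[IV, A.1]{Se68}). Suppose $E$ has multiplicative reduction at $v$. Over an unramified extension $F/K_v$ of degree at most $2$, it becomes isomorphic to a Tate curve $E_q$, where $q\in F$ and $v(q)=-v(j_E)$. We have $E_q(\overline F)\simeq\overline F^*/q^\ZZ$ as Galois modules, and $E_q/\mu_\ell\simeq E_{q^\ell}$.
\item[(B)] \emph{N\'eron models} (\cite[IV, \S\S5, 6, 9]{Si}). Let $\phi\colon E\to E'$ be an isogeny over $K_v$, and let $\omega_v,\omega_v'$ be the invariant differentials of minimal Weierstrass equations for $E,E'$. Then $\phi^*\omega'_v\in\mathcal O_v\,\omega_v$. This holds because $\phi$ extends to the N\'eron models, whose invariant differentials are generated by $\omega_v$ and $\omega'_v$.
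\item[(C)] \emph{The discriminant} (\cite[I, \S\S1, 4, 8]{Si}). The period lattice of the invariant differential of a Weierstrass equation over $\CC$ can be written as $w(\ZZ+\tau\ZZ)$ with $\operatorname{Im}\tau\ge\sqrt3/2$. The discriminant of the equation is then $(2\pi/w)^{12}q\prod_{n\ge1}(1-q^n)^{24}$, where $q=e^{2\pi i\tau}$.
\end{itemize}

\begin{lemma}\label{L:Tate}
Suppose $E/K$ has multiplicative reduction at $v$, with $v(j_E)=-1$, and let $\ell$ be a prime.
\begin{itemize}
\item[(i)] If $v\nmid\ell$, then the image of $\rho_{E,\ell^\infty}$ contains a conjugate of $u$.
\item[(ii)] If $E\to E'$ is an isogeny of degree $\ell$ over $K$, then $v(j_{E'})=-\ell$, whether or not $v\mid\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
In (A) the parameter $q$ is a uniformizer, so $X^\ell-q$ is irreducible over every unramified extension of $F$.

(i) The extension $F(\mu_{\ell^\infty})/F$ is unramified. Hence some automorphism of $\overline F$ fixes $F(\mu_{\ell^\infty})$ and moves $q^{1/\ell}$. In the basis of the Tate module given by compatible systems $(\zeta_{\ell^n})_n$ and $(q^{1/\ell^n})_n$, it acts as $\smat1a01$ with $a\in\ZZ_\ell^*$. This matrix is conjugate to $u$.

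(ii) Apart from $\mu_\ell$, the group $\overline F^*/q^\ZZ$ has $\ell$ subgroups of order $\ell$, one generated by each root of $X^\ell-q$. These are permuted transitively by $\Gal(\overline F/F)$. The kernel of the isogeny is Galois stable, so it is $\mu_\ell$, and $E'\simeq E_{q^\ell}$ over $\overline F$.
\end{proof}

\begin{proposition}\label{P:isogeny}
Let $E$ be given by a Weierstrass equation over $\OK$ with discriminant $\Delta$ and invariant differential $\omega$. Assume that $v(\Delta)=-v(j_E)=1$ for every $v\mid\Delta$. For each embedding $\sigma\colon K\to\CC$, let $A_\sigma$ be the covolume of the period lattice of $\sigma\omega$. If $E$ has an isogeny of prime degree $\ell$ over $K$, then
\[
|N_{K/\QQ}(\Delta)|^\ell<\prod_\sigma\Bigl(\frac{5\pi\ell}{A_\sigma}\Bigr)^6 .
\]
\end{proposition}
\begin{proof}
The assumption shows that the equation is minimal everywhere, with multiplicative reduction at each $v\mid\Delta$. Let $\phi\colon E\to E'$ be the isogeny. Choose a Weierstrass equation for $E'$ over $K$ whose invariant differential $\omega'$ satisfies $\phi^*\omega'=\omega$, and let $D\in K^*$ be its discriminant. We bound the norm of $D$ from both sides.

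At a finite place $v$, let $\omega'_v$ and $D_v$ be the differential and discriminant of a minimal equation for $E'$. By (B) we have $\omega_v'=a\omega'$ with $a\in\mathcal O_v$, and then $D=a^{12}D_v$. Hence
\[
v(D)\ge v(D_v)\ge\max\{0,-v(j_{E'})\}\ge\ell\,v(\Delta),
\]
the last step by Lemma~\ref{L:Tate}(ii). Thus $|N_{K/\QQ}(D)|\ge|N_{K/\QQ}(\Delta)|^\ell$.

For an embedding $\sigma$, the period lattice of $\sigma\omega'$ contains that of $\sigma\omega$ with index $\ell$. Write the larger lattice as in (C), and put $t=\operatorname{Im}\tau$. Its covolume is $|w|^2t=A_\sigma/\ell$, so
\[
|\sigma D|^{1/6}=\frac{4\pi^2\ell}{A_\sigma}\;te^{-\pi t/3}\prod_{n\ge1}|1-q^n|^4 .
\]
The maximum of $te^{-\pi t/3}$ is $3/(\pi e)$. Since $|q|\le e^{-\pi\sqrt3}<1/200$, the product is at most $e^{4/199}<1.1$. As $1.1\cdot12/e<5$, we get $|\sigma D|^{1/6}<5\pi\ell/A_\sigma$. Now multiply over $\sigma$.
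\end{proof}

\subsection{The cubic field}\label{S:field}
From now on $K=\QQ(\alpha)$. The polynomial $x^3+x+1$ is irreducible, with discriminant $-31$. So $K$ is a non-Galois cubic field, whence $K\cap\QQ^\cyc=\QQ$, and every prime other than $31$ is unramified in $K$. The root $\alpha$ has norm $-1$ and is a unit. A sign change locates it in $(-1,-2/3)$, and its two nonreal conjugates have squared modulus $1/|\alpha|$. Thus
\begin{equation}\label{E:alpha}
|\sigma\alpha|^2<\tfrac32\quad\text{and}\quad|\sigma\alpha|<\tfrac54\qquad\text{for every }\sigma\colon K\to\CC.
\end{equation}

\subsection{The example}
Let $E/K$ be the curve $y^2+2xy+\alpha y=x^3-x^2$. With $Y=y+x+\alpha/2$, the equation and its invariant differential become
\[
Y^2=g(x):=x^3+\alpha x+\frac{\alpha^2}4,\qquad\omega=\frac{dx}{2Y}.
\]
We read off
\[
\Delta=-\alpha^3(64+27\alpha),\qquad j_E=\frac{48^3}{64+27\alpha},
\]
\[
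|N_{K/\QQ}(\Delta)|=64^3+64\cdot27^2-27^3=131\cdot2207>2^{18}.
\]
Both $131$ and $2207$ are prime. So exactly two places divide $\Delta$, of norms $131$ and $2207$, and at each of them $v(\Delta)=-v(j_E)=1$.

\begin{lemma}\label{L:irreducible}
The curve $E$ has no $G_K$-stable subgroup of prime order $\ell$.
\end{lemma}
\begin{proof}
\emph{Case $\ell\le3$.} The nonzero points of such a subgroup share an $x$-coordinate, which must lie in $K$. It is a root of $g$ if $\ell=2$, and of the division polynomial $\psi_3=3x^4+6\alpha x^2+3\alpha^2x-\alpha^2$ if $\ell=3$. But
\[
8g(X/2)=X^3+4\alpha X+2\alpha^2,\qquad X^4\psi_3(1/X)=-\alpha^2X^4+3\alpha^2X^3+6\alpha X^2+3
\]
are Eisenstein at the places above $2$ and $3$ respectively, since these primes are unramified and $\alpha$ is a unit.

\emph{Case $\ell\ge5$.} We first show that $A_\sigma\ge\pi$ for every $\sigma$. For $x\in\CC$ put $r=|x|$ and $s=\sqrt{1+r^2}$. Then
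\[
|(\sigma g)(x)|\le r^3+\frac{5r}4+\frac38=rs^2+\Bigl(\frac r4+\frac38\Bigr)\le rs^2+\frac s2\le s^3 .
\]
The three inequalities follow from \eqref{E:alpha}, from Cauchy--Schwarz, and from $s-r=1/(s+r)\ge1/(2s)$. The function $x$ has degree $2$ on $E$. So, with $\lambda$ denoting Lebesgue measure,
\[
A_\sigma=\frac i2\int_{(\sigma E)(\CC)}\sigma\omega\wedge\overline{\sigma\omega}
=2\int_\CC\frac{d\lambda(x)}{4|(\sigma g)(x)|}
\ge\pi\int_0^\infty\frac{r\,dr}{(1+r^2)^{3/2}}=\pi .
\]
If $E$ had a stable subgroup of order $\ell$, Proposition~\ref{P:isogeny} would give $2^{18\ell}<(5\ell)^{18}$, that is, $2^\ell<5\ell$. This is false for $\ell\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:example}]
We check the conditions of Theorem~\ref{T:criterion}. Condition (ii) was noted in Section~\ref{S:field}.

For (i), let $\ell$ be any prime. At least one of the two places dividing $\Delta$ does not lie above $\ell$, so the image of $\rho_{E,\ell^\infty}$ contains a conjugate of $u$ by Lemma~\ref{L:Tate}(i). By Lemmas~\ref{L:irreducible} and~\ref{L:two} it contains $\Sl$. Its determinant is surjective by (ii), so it is all of $\Gl$.

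For (iii), suppose that $\sqrt\Delta\in K^\cyc$. Restriction identifies $\Gal(K^\cyc/K)$ with $\Gal(\QQ^\cyc/\QQ)$, so $K(\sqrt\Delta)=K(\sqrt d)$ for some $d\in\QQ^*$, and $\Delta/d$ is a square in $K$. As $131$ is unramified, $v(\Delta)$ then has the same parity at all places above $131$. One of these places has norm $131$ and $v(\Delta)=1$. Since $[K:\QQ]=3$ there is another, and it has $v(\Delta)=0$. This contradiction proves (iii), and $\rho_E$ is surjective.
\end{proof}

\end{document}
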